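# When Is the Monoid of Stable Birational Classes of Tori Finitely Generated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(\pi)$ be the monoid of stable birational classes of algebraic tori split by a fixed Galois extension with group $\pi$. We prove that $T(\pi)$ is finitely generated if and only if the Sylow subgroups of $\pi$ of odd order are cyclic and its Sylow $2$-subgroups are cyclic, dihedral, semi-dihedral or generalized quaternion. We also compute $T(\pi)$ for all dihedral, semi-dihedral and generalized quaternion $2$-groups.

## 1. Introduction

Voskresenskii [Vo] and Endo and Miyata [EM1] began the classification of function fields of algebraic tori up to stable isomorphism. Endo and Miyata found the Galois groups for which there are only finitely many classes, and Endo and Kang [EK] completed the proof. The present article determines the Galois groups for which finitely many tori *generate* all the classes.

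Let $K/k$ be a finite Galois extension with group $\pi$. A *$\pi$-torus* is a $k$-torus split by $K$. Its character module is a $\pi$-lattice $M$, and its function field is $K(M)^\pi$.

**Definition 1.1.** $T(\pi)$ is the set of stable birational classes of $\pi$-tori over $k$. It is a commutative monoid under the product of tori.

**Theorem 1.2.** *For a finite group $\pi$ the following are equivalent.*

1. *The Sylow subgroups of $\pi$ of odd order are cyclic, and the Sylow $2$-subgroups are cyclic, dihedral (including the Klein four-group), semi-dihedral or generalized quaternion.*
2. *There are only finitely many indecomposable flabby $\pi$-lattices.*
3. *$T(\pi)$ is finitely generated.*
4. *The number of stable birational classes of $\pi$-tori of dimension $\le d$ is bounded by a polynomial in $d$.*

Condition (1) holds for all dihedral groups, all subgroups of $S_5$, and the groups $SL_2(\mathbb F_p)$ and $PSL_2(\mathbb F_p)$. It fails for $A_6$.

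Write $C(\Omega)$ for the locally free class group of a maximal order $\Omega\supset\mathbb Z\pi$ of $\mathbb Q\pi$. For the groups below, $C(\Omega)$ is described in [EK, Section 6].

**Theorem 1.3.** *Let $|\pi|=2^n$ and $r=4^{n-1}-2n+1$.*

1. *If $\pi$ is dihedral ($n\ge2$), then $T(\pi)\simeq C(\Omega)\times\mathbb N^{r}$.*
2. *If $\pi$ is semi-dihedral ($n\ge4$), then $T(\pi)\simeq C(\Omega)\times\mathbb N^{r-1}$.*
3. *If $\pi$ is generalized quaternion and $n\ge4$, then, with $u=2^{2n-3}-2$,*
$$T(\pi)\simeq C(\Omega)\times\{x\in\mathbb N^{r-2}: x_1+\dots+x_u\text{ is even}\}.$$
4. *$T(Q_8)\simeq\mathbb N^6$.*

The groups with cyclic Sylow subgroups are treated in [EM1]. The case of the Klein four-group goes back to Colliot-Thélène and Sansuc [CTS] and to Kunyavskii. The computations in [EK, Section 6] for the groups of Theorem 1.3 concern the invertible elements of $T(\pi)$ only. Hoshi and Yamasaki [HY] classify tori of small dimension.

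Chistov [Ch] showed that $T(\pi)$ can fail to be finitely generated. We have not been able to consult his note, and we claim no priority for the implication (3)$\Rightarrow$(1) of Theorem 1.2, although we prove it in full. The main points here are the converse and Theorem 1.3. These results concern stable equivalence only. They do not settle the rationality of stably rational tori such as $T_{30}$ (see [Ku]).

Section 2 collects the known results that we use. Section 3 classifies the $2$-adic flabby lattices of dihedral groups. Section 4 does the same for the other two families, by passing to the quotient by the center. Theorems 1.2 and 1.3 are proved in Sections 5 and 6.

*Terminology and notations.* $\mathbb N=\{0,1,2,\dots\}$, and $\mathbb Z_p$ is the ring of $p$-adic integers. $\widehat H$ denotes Tate cohomology and $\operatorname{tr}_C^H$ the relative trace. We write $\mathbb W$ for the ring of Witt vectors of $\overline{\mathbb F}_2$. The Krull–Schmidt theorem over $\mathbb Z_p$ and $\mathbb W$ is used without comment.

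## 2. Preliminaries

A lattice $F$ is *flabby* if $\widehat H^{-1}(H,F)=0$ for every subgroup $H$. Equivalently, all the coinvariant modules $F_H$ are torsion-free. It is *coflabby* if $H^1(H,F)=0$ for every $H$, and *invertible* if it is a direct summand of a permutation lattice. Restriction and induction preserve flabbiness.

Every $\pi$-lattice $M$ has a resolution $0\to M\to P\to F\to0$ with $P$ permutation and $F$ flabby. The standard construction gives $\operatorname{rank}F\le c\cdot\operatorname{rank}M$, where $c$ depends only on $\pi$. The map $M\mapsto F$ identifies $T(\pi)$ with the monoid of flabby lattices modulo permutation summands [EK, Lemma 2.2].

**Theorem 2.1** ([EM1, Theorem 1.5], [EM2, Theorem 2.1]). *If $\pi$ is cyclic, every flabby $\pi$-lattice is invertible. If $\pi$ is a dihedral $2$-group, every $\pi$-lattice that is both flabby and coflabby is invertible.*

For a $p$-group $G$, the lattices $\mathbb Z_p[G/H]$ are indecomposable, and non-conjugate subgroups give non-isomorphic lattices. Hence invertible $\mathbb Z_pG$-lattices are permutation lattices. The same holds over $\mathbb W$ when $p=2$.

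**Lemma 2.2.** (1) *A $\mathbb Z_pG$-lattice $M$ is the completion of a $\mathbb ZG$-lattice if and only if $\mathbb Q_p\otimes M$ is defined over $\mathbb Q$.*

(2) *Extension of scalars identifies the isomorphism classes of $\mathbb Z_2G$-lattices with the Frobenius-stable isomorphism classes of $\mathbb WG$-lattices.*

*Proof.* For (1), intersect $M$ with a rational form. In (2), injectivity is the Noether–Deuring theorem. Surjectivity holds because a Frobenius-semilinear bijection of a finite free $\mathbb W$-module has a basis of fixed vectors. ∎

We need gentle algebras in the following form. Take finitely many finite totally ordered sets, called *chains*, whose elements are called *positions*. Let every position lie over a *vertex*, with at most two positions over each vertex. A *segment* is a pair $a<b$ in one chain.

Over a field $\kappa$, form the linear category whose objects are the vertices and whose morphisms have as a basis the identities and the segments. The segment $(a,b)$ followed by $(b,c)$ is $(a,c)$, and all other products of segments are zero. Segments joining consecutive positions are *arrows*.

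A *string* is a reduced walk along arrows and inverse arrows which contains no zero product of two arrows, read in either direction. A *homotopy string* is a sequence of segments, each traversed forwards or backwards, in which consecutive segments meet at the two different positions over one vertex. A single vertex counts as a string of either kind.

A homotopy string defines a complex, up to shift. This complex has one summand for each junction, including the two ends, and its differential consists of the segments.

**Theorem 2.3.** (1) ([BR]) *If the lengths of strings are bounded, the indecomposable finite-dimensional modules correspond bijectively to strings up to reversal.*

(2) ([BM]) *Let $\kappa$ be algebraically closed. Every bounded complex of finite sums of vertices is a direct sum of contractible complexes, complexes of homotopy strings, and band complexes. The last are attached to cyclically closed homotopy strings. The complex of a homotopy string is indecomposable, and it determines the homotopy string up to reversal.*

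## 3. Dihedral groups

In this section $R$ is $\mathbb Z_2$ or $\mathbb W$, and $\kappa=R/2R$. Let $D=\langle s_1,s_2\rangle$ be dihedral of order $2m$, where $m=2^t\ge2$, and put $\rho=s_1s_2$. Up to conjugacy, the subgroups of $D$ are the $t+1$ subgroups of $\langle\rho\rangle$ and the groups
$$H_{\nu,i}=\langle s_\nu,\rho^{n_i}\rangle,\qquad n_i=m/2^i\quad(\nu=1,2;\ 0\le i\le t).$$
Since $H_{1,t}=H_{2,t}=D$, there are $3t+2$ classes in all.

A *presentation* is a map $d:P^0\to P^1$ of permutation $RD$-lattices that is surjective on $C$-fixed points for every cyclic subgroup $C$.

**Lemma 3.1.** *An $RD$-lattice is flabby if and only if it is the kernel of a presentation.*

*Proof.* We first show that a flabby and coflabby $RD$-lattice is a permutation lattice. All representations of $D$ over the fraction field of $R$ are defined over $\mathbb Q$. For $R=\mathbb Z_2$ the assertion thus follows from Theorem 2.1 and Lemma 2.2.

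A $\mathbb WD$-lattice has finite colength in one defined over $\mathbb Z_2$. It therefore comes from a lattice $M$ over a finite unramified extension $R_1$ of $\mathbb Z_2$. Apply the case of $\mathbb Z_2$ to $M$, and note that $M$ is a summand of $R_1\otimes_{\mathbb Z_2}M$.

Now let $B$ be flabby. There is a sequence $0\to B\to P^0\to P^1\to0$ with $P^0$ coflabby and $P^1$ permutation ([EM2, Lemma 1.1]; the construction works over $R$). Then $P^0$ is also flabby, hence permutation. For cyclic $C$ we have $H^1(C,B)\simeq\widehat H^{-1}(C,B)=0$, so this is a presentation.

Conversely, a presentation splits over each cyclic subgroup. The module $\widehat H^{-2}(H,P^1)$ is generated by corestrictions from cyclic subgroups. Hence $\widehat H^{-2}(H,P^0)\to\widehat H^{-2}(H,P^1)$ is onto, and the kernel of $d$ is flabby. ∎

Let $\mathcal F$ consist of the subgroups of $\langle\rho\rangle$ together with none, one or both of the conjugacy classes of the $\langle s_\nu\rangle$. Let $\mathcal A$ be the category of permutation $RD$-lattices, modulo the maps that factor through sums of lattices $R[D/C]$ with $C\in\mathcal F$. Then
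$$\operatorname{Hom}_{\mathcal A}(R[D/H],P)=P\langle H\rangle:=P^H\Big/\sum_{C\in\mathcal F,\ C\subset H}\operatorname{tr}_C^HP^C .$$
This is a $\kappa$-space. It has a basis given by the $H$-orbits in a permutation basis of $P$ whose stabilizers are not in $\mathcal F$.

**Lemma 3.2.** *The category $\mathcal A$ is gentle. Its vertices are the $H_{\nu,i}\notin\mathcal F$, and its two chains are*
$$u_{\nu,0}<\dots<u_{\nu,t-1}<c_\nu<w_{\nu,t-1}<\dots<w_{\nu,0}\qquad(\nu=1,2).$$
*Here $u_{\nu,i},w_{\nu,i}$ lie over $H_{\nu,i}$ and $c_\nu$ lies over $D$. The positions $u_{\nu,0},w_{\nu,0}$ are omitted if $\langle s_\nu\rangle\in\mathcal F$.*

*Proof.* Suppose first that $\mathcal F$ contains no reflection subgroup. Identify $D/H_{\nu,i}$ with $\mathbb Z/n_i$, where $\rho$ acts by $x\mapsto x+1$ and $s_\nu$ by $x\mapsto-x$. For $i<t$, the space $R[D/H_{\nu,i}]\langle s_\nu\rangle$ has the basis
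$$u_{\nu,i}=[0],\qquad w_{\nu,i}=[0]+[n_i/2].$$
The corresponding space for the other reflection is zero. Let $c_\nu$ be the class of $1$ in $R\langle s_\nu\rangle$.

The projection $D/H_{\nu,i}\to D/H_{\nu,i+1}$ sends $u_{\nu,i}$ to its successor in the chain and kills $w_{\nu,i}$. In the opposite direction, take the maps
$$[x]\mapsto[x+n_i/4]+[x-n_i/4]\quad(i\le t-2),\qquad 1\mapsto[0]+[1]\quad(i=t-1).$$
Each sends the predecessor of $w_{\nu,i}$ to $w_{\nu,i}$ and kills the other basis vectors. So composites of these maps act as the segments do. Together with the identities, the segments act linearly independently.

It remains to compare dimensions. Let $i,j<t$ and $g=\min(n_i,n_j)$. The $D$-orbit of $(x,y)\in\mathbb Z/n_i\times\mathbb Z/n_j$ is determined by $\pm(x-y)$ modulo $g$. Its stabilizer contains a reflection exactly when this class is $0$ or $g/2$. Thus the space of morphisms from $H_{\nu,i}$ to $H_{\nu,j}$ has dimension $2$. Between $H_{1,i}$ and $H_{2,j}$ the dimension is $0$, and it is $1$ when either vertex is $D$. These are the asserted dimensions.

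Finally, a morphism between other vertices that factors through $H_{\nu,0}$ is zero. This gives the result for the other families $\mathcal F$. ∎

The quiver of $\mathcal A$ is a line, with arrows in both directions between neighbors. A string passing through a vertex other than $D$ must continue in the same direction along the line. It may do so by either of the two arrows on the next edge. A string can therefore turn back only at $D$, and only once. Hence

$$\text{the strings of }\mathcal A\text{ have bounded length.}\tag{3.1}$$

**Theorem 3.3.** *There are exactly $4^t-2t-1$ indecomposable flabby $RD$-lattices that are not permutation lattices. All of them are defined over $\mathbb Z_2$.*

*Proof.* Let $\mathcal F$ consist of all cyclic subgroups. We use contravariant functors on permutation lattices, that is, cohomological Mackey functors (compare [DS]). A presentation of $B$ gives an exact sequence
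$$0\to\operatorname{Hom}(-,B)\to\operatorname{Hom}(-,P^0)\to\operatorname{Hom}(-,P^1)\to\operatorname{Ext}^1(-,B)\to0 .$$
The last functor vanishes on $R[D/C]$ for cyclic $C$, so it is an $\mathcal A$-module. By Schanuel's lemma it determines $B$ up to permutation summands. Every finite-dimensional $\mathcal A$-module occurs: present it by representable functors and apply Lemma 3.1. By Theorem 2.3(1), it remains to count strings.

Put $h=2^{t-1}-1$. There are $h$ strings starting at $D$ with each of the four possible first steps. Of the six pairs of such steps, four may be joined at $D$. So $1+4h+4h^2=(2^t-1)^2$ strings meet $D$. On each side of $D$ there are a further
$$\sum_{\ell=0}^{t-2}(t-1-\ell)2^\ell=2^t-t-1$$
strings. The total is $4^t-2t-1$. String modules are defined over $\mathbb F_2$, which proves the last assertion. ∎

## 4. Semi-dihedral and quaternion groups

From now on $R=\mathbb W$ and $\kappa=\overline{\mathbb F}_2$. Let $m=2^t\ge4$. Let $G=\langle\sigma,\tau\rangle$ have order $4m$, where $\sigma$ has order $2m$, $z=\sigma^m$, and one of the following holds:
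$$\tau^2=1,\quad\tau\sigma\tau^{-1}=\sigma^{m-1};\qquad\text{or}\qquad\tau^2=z,\quad\tau\sigma\tau^{-1}=\sigma^{-1}.$$
Put $D=G/\langle z\rangle$, and let $s_1,s_2$ be the images of $\tau,\tau\sigma$.

Call $\nu\in\{1,2\}$ *split* if $s_\nu$ lifts to an involution. Let $j$ be the number of non-split indices. Thus $j=1$ in the semi-dihedral case and $j=2$ in the quaternion case. Put
$$E_\nu=H_{\nu,0}\ \ (\nu\text{ split}),\qquad E_\nu=H_{\nu,1}\ \ (\nu\text{ non-split}).$$
Let $\mathcal F$ contain $\langle s_\nu\rangle$ exactly when $\nu$ is non-split. Then $E_\nu\notin\mathcal F$, while all proper subgroups of $E_\nu$ lie in $\mathcal F$. Moreover,

$$\text{any conjugates of }E_1\text{ and }E_2\text{ meet in a proper subgroup of each.}\tag{4.1}$$

Let $V=\langle g,h\rangle$ be a Klein four-group, and put $a=g-1$ and $b=h-1$ in $\kappa V$. For $\lambda\ne0,1$ define
$$N_\lambda=\kappa(a+\lambda b)+\kappa ab\subset\kappa V .$$
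These are the two-dimensional modules that are free over every proper subgroup of $V$. Since $\kappa V/N_\lambda\simeq N_\lambda$, all the spaces $\widehat H^i(V,N_\lambda)$ are one-dimensional.

We define two lattices $L_1,L_2$ of rank $m$ over $\Lambda=RG/(z+1)$.

* If $\nu$ is split, induce from $\langle\tau,z\rangle$ the character $\tau\mapsto1$, $z\mapsto-1$.
* If $\nu$ is non-split, the preimage of $E_\nu$ in $G$ is $Q_8$. The $2$-adic Hurwitz order is a right module of rank $2$ over its subring $\mathbb Z_2[\zeta_3]$. Extending scalars to $R$ gives an $RQ_8$-lattice $L_0$ of rank $2$. Induce $L_0$ to $G$.

A matrix with square $-1$ is not congruent to $1$ modulo $2$. Hence $L_0/2L_0$ is some $N_\lambda$. In both cases
$$L_\nu/2L_\nu=\operatorname{Ind}_{E_\nu}^DN^{(\nu)},\qquad N^{(\nu)}=\kappa\text{ or }N_\lambda,$$
and $N^{(\nu)}$ is free over every proper subgroup of $E_\nu$.

**Lemma 4.1.** *Every $\Lambda$-lattice is a direct sum of copies of $\Lambda$, $L_1$ and $L_2$.*

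*Proof.* This is the rejection argument of Drozd and Kirichenko. Write $\Lambda=O\oplus O\tau$, where $O=R[\zeta]$ and $\zeta$ is a primitive $2m$-th root of unity. Let $O^+$ be the fixed ring of $\tau$, and put $\varpi=1-\zeta$. Since $\kappa$ is algebraically closed, every unit of $O^+$ is a norm. After multiplying $\tau$ by a unit we may therefore assume $\tau^2=1$.

The element $\zeta-\tau(\zeta)$ has valuation $2$. With $\partial=(\zeta-\tau(\zeta))^{-1}(1-\tau)$ we obtain
$$\Lambda=O\oplus\varpi^2O\partial\ \subset\ \Gamma:=O\oplus\varpi O\partial\ \subset\ O\oplus O\partial=\operatorname{End}_{O^+}(O).$$
Here $\Gamma$ is the hereditary order stabilizing $O\supset\varpi O$. Its indecomposable lattices are $O$ and $\varpi O$. Since $\Gamma/\Lambda$ has length one, $\Gamma\cdot\operatorname{rad}\Lambda\subset\Lambda$.

The order $\Lambda$ is local, and it is self-dual because it is a twisted group ring of $D$ over $R$. Self-duality implies that a lattice $L$ consists of those $x\in L[1/2]$ with $f(x)\in\Lambda$ for all $f\in\operatorname{Hom}_\Lambda(L,\Lambda)$. If $L$ has no free summand, each such $f$ maps $L$ into $\operatorname{rad}\Lambda$. Hence $\Gamma L=L$.

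Thus there are two non-free indecomposable lattices, both of rank $m$. By (4.1), $L_1/2L_1$ is projective over $E_2$, whereas $L_2/2L_2$ is not. So these two lattices are $L_1$ and $L_2$. ∎

For an $RD$-lattice $B$, put
$$\Phi_\nu(B)=\widehat H^0(D,\operatorname{Hom}_R(B,L_\nu/2L_\nu))=\widehat H^0(E_\nu,\operatorname{Hom}_R(B,N^{(\nu)})).$$
This is the space of $D$-maps $B\to L_\nu/2L_\nu$ modulo those that factor through a free $RD$-module. The second description gives:

$$\text{an endomorphism of }B\text{ that is a trace from a proper subgroup of }E_\nu\text{ acts as }0\text{ on }\Phi_\nu(B).\tag{4.2}$$

A *decorated lattice* $(B,U)$ is a flabby $RD$-lattice $B$ together with subspaces $U_\nu\subset\Phi_\nu(B)$ for $\nu=1,2$.

**Lemma 4.2.** *Disregard direct summands isomorphic to $RD$. Then the monoid of isomorphism classes of flabby $RG$-lattices is the product of $\mathbb N^{1+j}$ and the monoid of isomorphism classes of decorated lattices.*

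*Proof.* Step 1. Let $F$ be flabby, and put $B=F/(z-1)F$ and $L=F/F^{z}$. There is a natural surjection $\beta:B\to L/2L$, and
$$F=B\times_{L/2L}L .$$
It suffices to check this over $\langle z\rangle$, where $F$ is a sum of copies of $R$ and $R\langle z\rangle$. Conversely, a triple $(B,L,\beta)$ with $\beta$ onto is recovered from its pullback $F$. For $H\ni z$ we have $F_H=B_{H/\langle z\rangle}$. So the flabbiness conditions at these subgroups say exactly that $B$ is flabby.

Step 2. Any map $\beta:B\to L/2L$ becomes surjective after adding a free cover of $L/2L$ to $B$. Up to summands $RD$, the resulting pullback depends only on the class of $\beta$ modulo maps that factor through free modules. Indeed, such maps lift to the cover.

Write $L=\Lambda^c\oplus L_1^{a_1}\oplus L_2^{a_2}$. Since $\Lambda/2\Lambda=\kappa D$, the class of $\beta$ is an element of $\Phi_1(B)^{a_1}\oplus\Phi_2(B)^{a_2}$.

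On this space $\operatorname{Aut}L$ acts through $GL_{a_1}(\kappa)\times GL_{a_2}(\kappa)$. To see this, note first that maps through $\Lambda$ act as zero. So do maps between $L_1$ and $L_2$, by (4.1) and the Mackey formula. Finally, $\operatorname{End}L_\nu=O^+$ is generated over $R$ by $\sigma+\tau\sigma\tau^{-1}$. This acts in the same way as the endomorphism $\rho+\rho^{-1}$ of $B$, which is the trace of $\rho$ from $E_\nu\cap\langle\rho\rangle$. It acts as zero by (4.2).

Let $U_\nu$ be the span of the components of $\beta$ in $\Phi_\nu(B)$. We conclude that $F$ is classified by $(B,U)$ and the three integers $c$, $a_1-\dim U_1$, $a_2-\dim U_2$.

Step 3. Non-trivial subgroups not containing $z$ occur only in the semi-dihedral case, and they are conjugate to $\langle\tau\rangle$. Over $\langle\tau\rangle$, the lattices $\Lambda$ and $L_2$ are free. The lattice $L_1$ is the sum of a free lattice, the trivial lattice $Re$, and the sign lattice $R\sigma^{m/2}e$, where $e$ is its standard generator.

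Apply Tate cohomology to $0\to F\to B\oplus L\to L/2L\to0$. The map $\widehat H^{-1}(\langle\tau\rangle,B\oplus L)\to\widehat H^{-1}(\langle\tau\rangle,L/2L)$ is injective. It follows that $\widehat H^{-1}(\langle\tau\rangle,F)$ is the cokernel of
$$\widehat H^0(\langle s_1\rangle,B)\to\kappa^{a_1},\qquad x\mapsto(\varphi_i(\rho^{m/2}x))_i .$$
Here the $\varphi_i\in\Phi_1(B)=\widehat H^0(\langle s_1\rangle,B)^*$ are the components of $\beta$. The cokernel vanishes exactly when $a_1=\dim U_1$. This leaves $1+j$ free integer parameters. ∎

Let $d:P^0\to P^1$ be a presentation of $B$. Write $K_\nu$ and $J_\nu$ for the kernel and cokernel of $P^0\langle E_\nu\rangle\to P^1\langle E_\nu\rangle$. Note that $J_\nu=0$ if $\nu$ is split.

For a permutation lattice $P$, evaluation at fixed vectors gives a natural isomorphism
$$\widehat H^i(E_\nu,\operatorname{Hom}(P,N^{(\nu)}))\simeq P\langle E_\nu\rangle^*\otimes\widehat H^i(E_\nu,N^{(\nu)}).$$
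This is immediate for each $R[E_\nu/C]$. The cohomology sequence of the presentation therefore gives a natural exact sequence
$$0\to K_\nu^*\to\Phi_\nu(B)\to J_\nu^*\to0 .\tag{4.3}$$

**Lemma 4.3.** *The isomorphism class of $(B,U)$ depends only on $B$, the subspaces $U_\nu\cap K_\nu^*$, and the images of the $U_\nu$ in $J_\nu^*$.*

*Proof.* Fix a non-split $\nu$, and write $V=E_\nu$ and $N^{(\nu)}=N_\lambda$. Two subspaces of $\Phi_\nu(B)$ with the same intersection and the same image differ by $1+\theta$, for some linear map $\theta:J_\nu^*\to K_\nu^*$.

It suffices to find $f\in\operatorname{End}_DB$ acting as $\theta$ on $\Phi_\nu(B)$ and as zero on $\Phi_{3-\nu}(B)$. Indeed, $\operatorname{End}_DB$ is semilocal, so units lift from its quotient rings. Some automorphism of $B$ then acts as $1+f$ does.

Step 1. Write $V=\langle g,h\rangle$ with $h$ central in $D$. Let $C_1,C_2,C_3$ be generated by $g,h,gh$. Let $B_0$ be the kernel of the sum of the augmentations
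$$\bigoplus_{i=1}^3R[V/C_i]\to R .$$
For $\mu\ne0,1$, send the three standard generators to the elements $a/\mu$, $b$, $(a+b)/(\mu+1)$ of $\kappa V$. These elements are fixed by $C_1,C_2,C_3$ respectively, and all are congruent to $b$ modulo $N_\mu$. We thus obtain a $V$-map $\varphi_\mu:B_0\to N_\mu$.

Let $e_i$ be the sum of the two cosets in $R[V/C_i]$, and put $q=(1+\mu)/\mu$. Then
$$\varphi_\mu(e_1-e_2)=q\,ab,\qquad\varphi_\mu(e_3-e_2)=q^{-1}ab .$$
By (4.3), applied to this presentation over $V$, the space $\widehat H^0(V,\operatorname{Hom}(B_0,N_\mu))$ is one-dimensional. Hence $\varphi_\mu$ spans it.

Replacing $\mu$ by $\mu+1$ inverts $q$, and $q^4\ne1$. So there is $v\in B_0^V$ such that
$$\varphi_\lambda(v)=ab,\qquad\varphi_{\lambda+1}(v)=0 .$$

Step 2. Let $R^x$ and $R^y$ be the sums of the trivial summands of $P^0|_V$ and $P^1|_V$. The projection $B\to R^x$ induces a map $\Phi_\nu(R^x)\to\Phi_\nu(B)$ with image $K_\nu^*$.

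Since $d$ is surjective on $C_i$-fixed points, the inclusion $R^y\to P^1$ extends to a map of presentations over $V$. This gives a $V$-map $B_0^y\to B$. By naturality of (4.3), the induced map $\Phi_\nu(B)\to\Phi_\nu(B_0^y)$ has kernel exactly $K_\nu^*$.

Choose a map $R^x\to B_0^y$ whose entries are suitable multiples of $v$. Then the composite
$$f_0:B\to R^x\to B_0^y\to B$$
acts as $\theta$ on $\Phi_\nu(B)$, and as zero on $\widehat H^0(V,\operatorname{Hom}(B,N_{\lambda+1}))$.

Step 3. Put $f=\operatorname{tr}_V^Df_0$. The group $V$ has index $2$ in its normalizer. An element $n$ of the other coset interchanges $g$ and $gh$, so it carries $N_\lambda$ to $N_{\lambda+1}$. By the Mackey formula,
$$f|_V=f_0+nf_0n^{-1}+(\text{traces from proper subgroups of }V).$$
Only $f_0$ acts non-trivially on $\Phi_\nu(B)$. On $\Phi_{3-\nu}(B)$, the map $f$ acts as zero by (4.1) and (4.2). ∎

**Lemma 4.4.** *A decorated lattice is uniquely a direct sum of decorated lattices $(B,U)$ with $B$ indecomposable. If $B=R[D/C]$ with $C\in\mathcal F$, there is one decoration. Every other indecomposable flabby $B$ has exactly four decorations up to isomorphism.*

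*Proof.* Step 1. Let $\mathcal D$ be the category of presentations equipped with subspaces $Y_\nu\subset K_\nu$ and $Y'_\nu\subset J_\nu^*$. Its morphisms are the chain maps that respect these subspaces. To $(B,U)$ attach the annihilator $Y_\nu$ of $U_\nu\cap K_\nu^*$ and the image $Y'_\nu$ of $U_\nu$.

Since $\operatorname{Ext}^1$ vanishes between permutation lattices, an isomorphism of kernels extends to the presentations after adding summands $1:P\to P$. By Lemma 4.3, isomorphism classes of decorated lattices therefore correspond to isomorphism classes in $\mathcal D$, modulo such summands.

Step 2. Enlarge the chains of $\mathcal A$. Add a first position $x_\nu$ to each chain, and a last position $y_\nu$ if $\nu$ is non-split. Let each new position lie over a new vertex of its own. The enlarged category is gentle, and for $P\in\mathcal A$ we have
$$\operatorname{Hom}(x_\nu,P)=P\langle E_\nu\rangle,\qquad\operatorname{Hom}(P,y_\nu)=P\langle E_\nu\rangle^* .$$
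The second identity comes from composition into $\operatorname{Hom}(x_\nu,y_\nu)=\kappa$. An object of $\mathcal D$ thus defines a complex in degrees $-1,0,1,2$:
$$X:\quad\bigoplus_\nu Y_\nu\otimes x_\nu\longrightarrow P^0\longrightarrow P^1\longrightarrow\bigoplus_{\nu\ \text{non-split}}(Y'_\nu)^*\otimes y_\nu .$$

This functor is full. Given a map $X\to\widetilde X$, lift its middle components to lattice maps $f^0,f^1$. The error $\widetilde df^0-f^1d$ factors through a sum of lattices $R[D/C]$ with $C\in\mathcal F$. Maps from these lattices lift through $\widetilde d$. So we can correct $f^0$ without changing its class in $\mathcal A$.

Indecomposable objects of $\mathcal D$ have local endomorphism rings. By fullness, those with $X\ne0$ have indecomposable complexes and are determined by them. If $X=0$, then $d$ splits and $B$ is a sum of lattices $R[D/C]$ with $C\in\mathcal F$. For these lattices $\Phi_1=\Phi_2=0$. Indecomposable contractible complexes come from identity presentations.

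Step 3. Apply Theorem 2.3(2). A new vertex has only one position, so it can occur only at an end of a homotopy string. The other junctions lie in degrees $0$ and $1$. The segments between them therefore alternate in direction and form a string of $\mathcal A$. By (3.1), no band complex occurs.

Hence an indecomposable non-contractible $X$ arises from a single homotopy string of $\mathcal A$ by extending it at none, one or both of its ends. In particular its lattice $B$ is indecomposable.

Step 4. Fix an indecomposable flabby $B$ not of the form $R[D/C]$ with $C\in\mathcal F$. It gives a homotopy string of $\mathcal A$. At each end, one position over the end vertex is unused. If the homotopy string is a single vertex, its two positions play this role.

An unused position in degree $0$ has exactly one extension, by the segment from the new first position of its chain. An unused position in degree $1$ on chain $\nu$ gives a non-zero element of $J_\nu$. So $\nu$ is non-split, and there is exactly one extension, by the segment to $y_\nu$.

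The four resulting homotopy strings are distinct, because a homotopy string of positive length is never its own reverse. ∎

**Theorem 4.5.** *There are exactly $4^{t+1}-2t-3-j$ indecomposable flabby $\mathbb Z_2G$-lattices that are not permutation lattices. For $Q_8$ there are exactly $6$.*

*Proof.* Step 1. We count over $R$ first. By Theorem 3.3 there are $4^t+t+1$ indecomposable flabby $RD$-lattices. Of these, $t+1+j$ have the form $R[D/C]$ with $C\in\mathcal F$. By Lemmas 4.2 and 4.4, the number of indecomposable flabby $RG$-lattices is
$$(1+j)+(t+1+j)+4(4^t-j).$$
The group $G$ has $(3t+2)+(3-j)$ conjugacy classes of subgroups. Subtracting this gives the stated number.

Step 2. By Lemma 2.2(2), it remains to show that Frobenius fixes each class. It fixes the classes of $B$, $L_1$ and $L_2$.

Suppose that $B$ has four decorations. Step 4 of the last proof shows that $\dim\Phi_1(B)+\dim\Phi_2(B)=2$. The numbers $\dim U_\nu$ distinguish the four decorations, except when some $\Phi_\nu(B)$ is a plane. In that case $\operatorname{Aut}B$ has exactly two orbits on its lines. Since it acts through the unit group of a subalgebra of $M_2(\kappa)$, one orbit is a single line and the other is infinite. Frobenius cannot interchange them.

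Step 3. Let $G=Q_8$, so that $D=V$. Take $E_1=E_2=V$, and let $L_1,L_2$ be $L_0$ and its Frobenius conjugate. Their reductions are $N_\lambda$ and $N_{\lambda+1}$ with $\lambda\in\mathbb F_4\setminus\mathbb F_2$.

These two modules are not isomorphic, and all maps between them factor through $\kappa V$. This replaces (4.1) in the proofs of Lemmas 4.1 and 4.2. In Lemma 4.3 take $f=f_0$.

By Theorem 3.3, $B$ is $R^x\oplus B_0^y$ up to summands with $\Phi_1=\Phi_2=0$. A decoration therefore amounts to a pair of subspaces of $\kappa^x$ and a pair of subspaces of $\kappa^y$. There are four indecomposable pairs of subspaces, so we get $3+4+2=9$ non-permutation lattices over $R$. Frobenius interchanges $L_1$ and $L_2$, and it has $2+3+1=6$ orbits. ∎

## 5. Proof of Theorem 1.2

*Proof of (1)$\Rightarrow$(2).* Let $p$ divide $|\pi|$ and let $S$ be a Sylow $p$-subgroup. There are finitely many indecomposable flabby $\mathbb Z_pS$-lattices. For cyclic $S$ this follows from Theorem 2.1 and Lemma 2.2(1). Otherwise it follows from Theorems 3.3 and 4.5. Every $\mathbb Z_p\pi$-lattice $F$ is a summand of $\operatorname{Ind}_S^\pi(F|_S)$, so the same finiteness holds for $\mathbb Z_p\pi$.

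We pass to $\mathbb Z$ by the argument of Jones [Jo]. Suppose there are infinitely many indecomposable flabby $\pi$-lattices. By the Jordan–Zassenhaus theorem their ranks are unbounded. Apply Dickson's lemma to the multiplicities of their $p$-adic summands. We find two of them, $F$ and $F'$, such that $\operatorname{rank}F<\operatorname{rank}F'$ and $\mathbb Z_p\otimes F$ is a summand of $\mathbb Z_p\otimes F'$ for all $p$ dividing $|\pi|$.

By approximation there are maps $f:F\to F'$ and $g:F'\to F$ such that $gf$ is invertible at these primes. The surjection $F'\to g(F')$ then splits at these primes. Its extension class is killed by $|\pi|$, so it splits over $\mathbb Z$. This contradicts the indecomposability of $F'$. ∎

Clearly (2) implies (3). It also implies (4), by the rank bound recalled in Section 2. It remains to show that (3) and (4) both fail when (1) fails.

Suppose that (1) fails. Then $\pi$ has a subgroup $A$ isomorphic to $C_p\times C_p$ with $p$ odd, to $C_4\times C_2$, or to $C_2^3$. Indeed, a $p$-group without a subgroup $C_p\times C_p$ is cyclic or generalized quaternion. A $2$-group with a self-centralizing four-subgroup is dihedral or semi-dihedral [Hu, III.8.2, III.11.9, III.14.23].

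Let $p$ be the prime dividing $|A|$. Let $\mathcal S\subset H^*(A,\mathbb F_p)$ be generated by the reductions of the characters $\chi\in H^2(A,\mathbb Z)$. It is a polynomial ring in two or three variables, and $H^*(A,\mathbb F_p)$ is finite and free over it. For an $A$-lattice $X$, put $h(X)=H^*(A,X/pX)$. This is a finitely generated $\mathcal S$-module.

**Lemma 5.1.** *Infinitely many primes of $\mathcal S$ are associated to modules $h(F)$ with $F$ flabby.*

*Proof.* We use an integral form of Carlson's modules [Ca]. Let $\xi\in\mathcal S$ be homogeneous of cohomological degree $n>0$, and lift it to $\widetilde\xi\in H^n(A,\mathbb Z)$. Represent $\widetilde\xi$ by an extension
$$0\to\mathbb Z\to M_\xi\to Z_{n-1}\to0,$$
where $Z_{n-1}$ is an $(n-1)$-st syzygy of $\mathbb Z$. For every lattice $X$ and all large $i$, there is an exact sequence
$$h^{i-n}(X)\xrightarrow{\pm\xi}h^i(X)\to h^i(M_\xi\otimes X)\to h^{i+1-n}(X)\xrightarrow{\pm\xi}h^{i+1}(X).\tag{5.1}$$

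*Case 1.* $A=C_p\times C_p$ with $p$ odd, or $A=C_4\times C_2$.

Step 1. For odd $p$, let $\omega$ be the product of the two exterior generators of $H^*(A,\mathbb F_p)$. For $C_4\times C_2$ we have
$$H^*(A,\mathbb F_2)=\mathbb F_2[u,v,w]/(u^2),\qquad\mathcal S=\mathbb F_2[v^2,w],$$
where $u,v$ have degree $1$ and $w$ has degree $2$. Here we take $\omega=u$. In both cases $\omega$ is part of an $\mathcal S$-basis.

We claim that $\omega\bar x=0$ whenever $P$ is a permutation lattice and $x\in H^{\rm odd}(A,P)$. The bar denotes reduction modulo $p$. We may take $P=\mathbb Z[A/H]$.

* If $H$ is cyclic, then $x=0$.
* If $p$ is odd and $H=A$, then $\omega$ kills every class of odd degree.
* If $H$ is the four-subgroup of $C_4\times C_2$, then $u$ restricts to zero.
* If $H=C_4\times C_2$, then $Sq^1\bar x=0$. In odd degree this forces $\bar x$ to be a multiple of $u$.

Step 2. Let $\xi\in\mathcal S$ be irreducible, homogeneous and not linear. Take a flabby resolution $0\to M_\xi\to P\to F\to0$. Let $e\in H^0(A,M_\xi)$ be the image of $1\in\mathbb Z$. Then $\widetilde\xi e=0$.

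Let $\mu$ be the product of all characters in $H^2(A,\mathbb Z)$ that are not divisible by $p$. Then $p\mu=0$, the class $\mu$ restricts to zero on all cyclic subgroups, and $\xi\nmid\bar\mu$.

We check that $\mu e$ maps to zero in $H^*(A,P)$. This is clear for the summands $\mathbb Z[A/H]$ with $H$ cyclic. For non-cyclic $H$, the component of $e$ is an integer $c$ with $c\,\widetilde\xi|_H=0$. Since $\mathcal S$ restricts injectively to $H$, the prime $p$ divides $c$. Thus $c\mu=0$.

Step 3. It follows that $\mu e=\delta y$ for some $y\in H^{\rm odd}(A,F)$, where $\delta$ is the connecting map. Since $\delta(\widetilde\xi y)=0$, the class $\widetilde\xi y$ comes from $H^{\rm odd}(A,P)$. Step 1 now gives $\xi\,\omega\bar y=0$.

On the other hand, $\delta(\omega\bar y)=\pm\omega\bar\mu\bar e$. By (5.1), the annihilator of this class in $\mathcal S$ is $(\xi)$. So the annihilator of $\omega\bar y\in h(F)$ is exactly $(\xi)$. There are infinitely many such primes.

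*Case 2.* $A=C_2^3$.

Let $\mathfrak q$ be one of the infinitely many homogeneous primes of height $2$ that contain no non-zero linear form. Choose a homogeneous regular sequence $\xi,\eta$ in $\mathfrak q$, and put $M=M_\xi\otimes M_\eta$. By (5.1), $h(M)_{\mathfrak q}$ is non-zero and has finite length.

Take a flabby resolution $0\to M\to P\to F\to0$. For $H\ne A$, the module $h(\mathbb Z[A/H])$ is killed by a non-zero linear form. Hence $h(P)_{\mathfrak q}$ is free, and the map $h(M)_{\mathfrak q}\to h(P)_{\mathfrak q}$ is zero. We obtain an exact sequence
$$0\to h(P)_{\mathfrak q}\to h(F)_{\mathfrak q}\to h(M)_{\mathfrak q}\to0 .$$
It splits because $\mathcal S_{\mathfrak q}$ has depth $2$. So $\mathfrak q$ is associated to $h(F)$. ∎

*End of the proof of Theorem 1.2.* For a $\pi$-lattice $F$, let $\ell_{\mathfrak q}(F)$ be the length of the largest finite-length submodule of $h(F|_A)_{\mathfrak q}$. This is additive in $F$. For a fixed $F$ it vanishes for all but finitely many $\mathfrak q$. After discarding finitely many primes, the $\ell_{\mathfrak q}$ vanish on all permutation lattices and define a homomorphism
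$$T(\pi)\to\bigoplus_{\mathfrak q}\mathbb Z .$$

Every flabby $A$-lattice is a summand of the restriction of its induced $\pi$-lattice. By Lemma 5.1, the image of this homomorphism therefore spans a group of infinite rank. Hence (3) fails.

For every $s$ we can also choose $s$ tori whose images are linearly independent. Their products give at least $c_sd^s$ classes of dimension $\le d$, for some $c_s>0$ and all large $d$. Hence (4) fails. ∎

## 6. The monoids of the $2$-groups

*Proof of Theorem 1.3.* Step 1. Flabby $\mathbb Z_2\pi$-lattices modulo permutation summands form a free commutative monoid. By Theorems 3.3 and 4.5, its rank in the four cases is $r$, $r-1$, $r-2$ and $6$. Let $\Gamma$ be the image of $T(\pi)$ in this monoid.

In cases (1), (2) and (4), every $\mathbb Q_2\pi$-module is defined over $\mathbb Q$. By Lemma 2.2(1), $\Gamma$ is then the whole monoid.

In case (3), the faithful simple component of $\mathbb Q\pi$ is a quaternion division algebra that splits at the prime over $2$. So a $\mathbb Z_2\pi$-lattice is a completion exactly when $a_1+a_2$ is even, in the notation of Lemma 4.2. The indecomposable lattices with $a_1+a_2$ odd are as follows, where $t=n-2$:

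* two for each of the $4^t-2$ lattices $B$ that have four decorations;
* the two generators of $\mathbb N^{1+j}$ belonging to $L_1$ and $L_2$.

Their number is $2\cdot4^t-2=u$. This gives the stated description of $\Gamma$.

Step 2. By Oliver's theorem [Ol], the class in $T(\pi)$ of a projective ideal $\mathfrak a$ of $\mathbb Z\pi$ depends only on the class of $\Omega\otimes\mathfrak a$ in $C(\Omega)$ (see [EK, Section 2]). Since $C(\mathbb Z\pi)\to C(\Omega)$ is onto, $C(\Omega)$ acts on $T(\pi)$ by translations.

The action is transitive on each fiber of $T(\pi)\to\Gamma$. Indeed, flabby lattices $F,F'$ in one fiber become $2$-adically isomorphic after adding permutation lattices. They then lie in the same genus, because $\mathbb Z_p\pi$ is a maximal order for odd $p$. The Jacobinski–Roiter theorem [EK, Theorem 2.10] gives $F\oplus\mathbb Z\pi\simeq F'\oplus\mathfrak a$ for some projective ideal $\mathfrak a$.

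The action is also free. Suppose that
$$F\oplus\mathfrak a\oplus P\simeq F\oplus\mathbb Z\pi\oplus P'$$
with $P,P'$ permutation lattices. Cancellation over $\mathbb Z_2$ shows that $P\simeq P'$. Tensoring with $\Omega$ and removing torsion, we see that $\Omega\otimes\mathfrak a$ and $\Omega$ have the same class in $K_0(\Omega)$. So the class of $\mathfrak a$ in $C(\Omega)$ is zero.

Step 3. By Step 2, $T(\pi)$ is cancellative. Its group completion is an extension of the free abelian group generated by $\Gamma$ by $C(\Omega)$. This extension splits, and $T(\pi)$ is the full preimage of $\Gamma$. Hence $T(\pi)\simeq C(\Omega)\times\Gamma$. ∎

**Remark.** The group $C(\Omega)$ vanishes for the dihedral groups of orders $8$ and $16$ [EK, Section 6]. Their monoids are therefore $\mathbb N^{11}$ and $\mathbb N^{57}$.

## References

[BM] V. Bekkert and H. A. Merklen, *Indecomposables in derived categories of gentle algebras*, Algebr. Represent. Theory 6 (2003), 285–302.

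[BR] M. C. R. Butler and C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987), 145–179.

[Ca] J. F. Carlson, *The variety of an indecomposable module is connected*, Invent. Math. 77 (1984), 291–299.

[Ch] A. L. Chistov, *On the number of generators of a semigroup of classes of algebraic tori relative to stable equivalence*, Dokl. Akad. Nauk SSSR 242 (1978).

[CTS] J.-L. Colliot-Thélène and J.-J. Sansuc, *La R-équivalence sur les tores*, Ann. Sci. École Norm. Sup. 10 (1977), 175–229.

[DS] A. Duncan and P. Singh, *Classifying torsors of tori with Brauer groups*, arXiv:2505.10386.

[EK] S. Endo and M. Kang, *Function fields of algebraic tori revisited*, arXiv:1406.0949.

[EM1] S. Endo and T. Miyata, *On a classification of the function fields of algebraic tori*, Nagoya Math. J. 56 (1975), 85–104; 79 (1980), 187–190.

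[EM2] S. Endo and T. Miyata, *Integral representations with trivial first cohomology groups*, Nagoya Math. J. 85 (1982), 231–240.

[HY] A. Hoshi and A. Yamasaki, *Birational classification for algebraic tori*, arXiv:2112.02280.

[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[Jo] A. Jones, *Groups with a finite number of indecomposable integral representations*, Michigan Math. J. 10 (1963), 257–261.

[Ku] B. Kunyavskii, *Algebraic tori — thirty years after*, arXiv:0712.4061.

[Ol] R. Oliver, *G-actions on disks and permutation representations II*, Math. Z. 157 (1977), 237–263.

[Vo] V. E. Voskresenskii, *Stable equivalence of algebraic tori*, Math. USSR-Izv. 8 (1974), 1–7.
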